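\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.4em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Diff}{\operatorname{Diff}_0^\infty}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\Me}{\mathcal M_{\mathrm e}}
\newcommand{\Minv}{\mathcal M}
\newcommand{\He}{\mathscr H_{\mathrm e}}

\title[Entropy functions from four flows]
{Realizing Prescribed Entropy Functions\\
by a Composition of Four Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

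\begin{document}

\begin{abstract}
We give a short proof of a theorem of Lin and Tian: on any closed manifold of
dimension at least three, every bounded nonnegative affine upper semicontinuous
function on a compact metrizable Choquet simplex is the entropy function of an
isolated minimal Cantor set of a $C^\infty$ diffeomorphism which is isotopic to
the identity, is a limit of zero-entropy diffeomorphisms, and has no other
ergodic measures except point masses at fixed points.  Our diffeomorphism is
the composition of the time-one maps of four vector fields supported in a ball.
Three of them shift the digits of two real numbers, and the fourth pushes
upward every point of the ball that is not in the Cantor set.  As in the
original proof, the symbolic model comes from the Downarowicz--Serafin theorem.
The rest uses no hyperbolic theory and no isotopy theorem.  In a separate
section we also shorten the proof that counterexamples to Katok's
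intermediate-entropy conjecture accumulate at the identity.
\end{abstract}

\maketitle

\section{Introduction}

How many ergodic measures must a system of positive entropy have?  For a
homeomorphism, one can be enough, as the strictly ergodic subshifts of Hahn and
Katznelson \cite{HK} show.  Smoothness was long expected to force many more.

For a homeomorphism $T$ of a compact metric space, let $\Minv(T)$ be the set of
invariant Borel probabilities with the weak$^*$ topology, let $\Me(T)$ be the
set of ergodic ones, and put
\[
 \He(T)=\{h_\mu(T):\mu\in\Me(T)\}.
\]
By the variational principle \cite{Walters}, $\htop(T)$ is the supremum of
$h_\mu(T)$ over either $\Minv(T)$ or $\Me(T)$.  The expectation just mentioned
took the following form; see \cite{Sun}.

\begin{conjecture}[Katok]
If $f$ is a $C^2$ diffeomorphism of a compact manifold, then $\He(f)$ contains
the interval $[0,\htop(f))$.
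\end{conjecture}

On surfaces this follows from Katok's horseshoes \cite{Katok,KH}.  It is also
known under various specification-like hypotheses \cite{QS,Sun}, and \cite{LT}
surveys further positive results.  Subshifts behave very differently:
Downarowicz and Serafin \cite{DS} showed that minimal subshifts realize all
bounded nonnegative affine upper semicontinuous functions on compact metrizable
Choquet simplices as entropy functions.  Lin and Tian \cite{LT} recently carried
this flexibility over to $C^\infty$ diffeomorphisms, and so disproved the
conjecture in every dimension $d\geq3$.  The purpose of this note is to prove
their theorem by a much shorter construction.

Throughout, $M$ is a nonempty compact smooth manifold without boundary, of
dimension $d\geq3$, and $\Diff(M)$ is the group of its $C^\infty$
diffeomorphisms smoothly isotopic to the identity.  A \emph{solid torus} in $M$
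is a smoothly embedded copy of $D^{d-1}\times S^1$.  A compact set $K=T(K)$ is
\emph{isolated} if $K=\bigcap_{n\in\Z}T^n(U)$ for some open $U\supset K$.  We
write $\Fix(T)$ for the set of fixed points of $T$ and $\ex\mathscr S$ for the
set of extreme points of $\mathscr S$.

\subsection{Main results}

\begin{theorem}[{\cite[Theorem~1.1]{LT}}]
\label{thm:main}
Suppose that $\mathfrak e:\mathscr S\to[0,\infty)$ is a bounded affine upper
semicontinuous function on a nonempty compact metrizable Choquet simplex.  Then
one can find a solid torus $N\subset M$, a map $h\in\Diff(M)$ equal to the
identity off $\operatorname{int}N$, and a minimal $h$-invariant Cantor set
$K\subset\operatorname{int}N$ for which the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $K$ is isolated and contains no fixed point, and $\Fix(h)\cup K$ contains
the support of each $\mu\in\Minv(h)$.  The measures with $\mu(K)=1$ form a
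closed face $\mathcal F_K$ of $\Minv(h)$, and some affine homeomorphism
$\Phi:\mathscr S\to\mathcal F_K$ satisfies $h_{\Phi(p)}(h)=\mathfrak e(p)$ for
all $p\in\mathscr S$.
\item One has $\Me(h)=\{\delta_w:w\in\Fix(h)\}\cup\Phi(\ex\mathscr S)$, and
\[
 \He(h)=\{0\}\cup\mathfrak e(\ex\mathscr S),
 \qquad
 \htop(h)=\max_{\mathscr S}\mathfrak e.
\]
\item $h$ is the $C^\infty$ limit of maps $h_n\in\Diff(M)$ which equal the
identity off $\operatorname{int}N$ and have $\htop(h_n)=0$.
\end{enumerate}
\end{theorem}

When $\mathscr S$ is a point and $\mathfrak e=c>0$, this gives
$\He(h)=\{0,c\}$, contrary to the conjecture.  In our proof $N$ can be any solid
torus, and $\Fix(h)$ is exactly the complement of an open ball in $N$.  The same
method yields the second theorem of Lin and Tian.

\begin{theorem}[{\cite[Theorem~1.3]{LT}}]
\label{thm:near}
For some solid torus $N\subset M$ there are maps $h_j\in\Diff(M)$, equal to the
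identity off $\operatorname{int}N$ and tending to $\id_M$ in $C^\infty$, with
the following property.  Each $h_j$ has an isolated minimal Cantor set
$K_j\subset\operatorname{int}N$ with exactly one invariant probability $\nu_j$,
the entropies $c_j=h_{\nu_j}(h_j)$ are positive and tend to $0$, and
\[
 \Me(h_j)=\{\delta_w:w\in\Fix(h_j)\}\cup\{\nu_j\},
 \quad
 \He(h_j)=\{0,c_j\},
 \quad
 \htop(h_j)=c_j.
\]
In particular, the conclusion of Katok's conjecture, which holds for $\id_M$, is
not a $C^\infty$-open condition.
\end{theorem}

\medskip
\noindent\textbf{Proof strategy and organization.}
We work in one chart of $M$ and regard the last coordinate as height.  A
two-sided sequence is recorded as the digits of two real numbers $x$ and $y$.
To shift it, we copy the leading digit of $x$ into $y$, erase it from $x$, and
move the radix point in both numbers.  Each of these operations is the time-one
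map of a horizontal vector field.  A fourth field points straight up and
vanishes, inside a ball, exactly on the chosen subshift.  Every other point of
the ball then gains height at each step.

The overall plan is due to Lin and Tian.  They embed the Downarowicz--Serafin
subshift in a slice, add a transverse drift vanishing on it, integrate the
increment of a Lyapunov function, and obtain (iii) by making the drift nonzero
on the subshift.  To carry this out they construct a hyperbolic horseshoe
\cite[Lemma~2.2]{LT}, join it to the identity by Smale's theorem on
diffeomorphisms of the square \cite{Smale59}, thicken the isotopy and round
corners \cite[Lemma~3.1]{LT}, and build a drift along a circle, with estimates
for its invertibility and monotonicity \cite[Proposition~3.3]{LT}.  None of
these steps is needed here.  A vector field can be cut off in all directions at
once, and its flow supplies the inverse map and the isotopy.  A drift along a
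line is monotone without any estimate, and isolation follows by looking at a
highest and a lowest point.  We quote no result from \cite{LT}.  The one
non-textbook input is the theorem of \cite{DS}, which both proofs use in the
same way.

The individual devices are old.  Coding by digits is the usual model of the
baker's map, and it is used to realize shifts by smooth planar maps in
\cite{Moore,CMPP}.  Copying a symbol and then erasing the original is a standard
trick of reversible computation \cite{Bennett}.  Vertical fields that vanish on
a chosen invariant set occur in the plugs of Wilson \cite{Wilson} and Schweitzer
\cite{Schweitzer}.

Section~\ref{sec:prelim} fixes the standard tools, and Section~\ref{sec:ball}
proves Theorem~\ref{thm:main}.  Section~\ref{sec:near}, which is not needed for
that theorem, proves Theorem~\ref{thm:near}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Symbolic realization of entropy functions}

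Let $\Sigma_k=\{0,\dots,k-1\}^{\Z}$, with the shift
$(\sigma\omega)_n=\omega_{n+1}$.

\begin{theorem}[{Downarowicz--Serafin \cite[Theorem~1]{DS}}]
\label{thm:DS}
For $\mathscr S$ and $\mathfrak e$ as in Theorem~\ref{thm:main}, there exist
$k\geq2$, a minimal subshift $Y\subset\Sigma_k$, and an affine homeomorphism
$\phi:\mathscr S\to\Minv(\sigma|_Y)$ with $h_{\phi(p)}(\sigma)=\mathfrak e(p)$
for all $p\in\mathscr S$.
\end{theorem}

We always take $Y$ infinite.  (A finite $Y$ can occur only if $\mathscr S$ is a
point and $\mathfrak e=0$, and then a Sturmian subshift will do.)  Being
infinite and minimal, $Y$ is a Cantor set without periodic points.

\subsection{Smooth functions positive on a given open set}

We use Whitney's elementary fact \cite[Theorem~2.29]{Lee} that every open set
$U\subset M$ is of the form $\{\rho>0\}$ for a smooth $\rho:M\to[0,\infty)$.
One obtains $\rho$ by summing countably many bump functions with rapidly
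decreasing positive coefficients.

\subsection{Coordinates and flows}

Fix a solid torus $N\subset M$, for example a tubular neighborhood of a round
circle in a chart.  Identify an open subset of $\operatorname{int}N$ with
$\R^d$, with coordinates
\[
 (x,y,z,t)\in\R\times\R\times\R^{d-3}\times\R.
\]
Call $L=t$ the \emph{height}, and write points of the plane $P=\{z=0,\ t=0\}$ as
$(x,y)$.

A compactly supported smooth vector field $V$ on $\R^d$ extends by zero to $M$.
Its time-one map $\exp(V)$ fixes the zeros of $V$, and it lies in $\Diff(M)$
because of the isotopy $s\mapsto\exp(sV)$.  If $W$ is another such field, then
$\exp(V+sW)\to\exp(V)$ in $C^\infty$ as $s\to0$, since flows depend smoothly on
parameters.

Given an open Euclidean ball $B\subset\R^d$, we say that $F\in\Diff(M)$ is
\emph{horizontal in $B$} if $F$ is the identity off $B$ and $L\circ F=L$ on $B$.
Time-one maps of fields supported in $B$ with no $\partial_t$ component are
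horizontal in $B$, and so are their compositions.

\section{The construction in a ball}
\label{sec:ball}

We first realize the full shift by three horizontal flows.

\begin{lemma}
\label{lem:shift}
For every $k\geq2$ there are an open ball $B\subset\R^d$, a map $F$ horizontal
in $B$, and a topological embedding $\chi:\Sigma_k\to B\cap P$ such that
$F\circ\chi=\chi\circ\sigma$.
\end{lemma}

\begin{proof}
Put $b=2k$ and
\[
 \chi(\omega)=(x,y)
 =\Bigl(\sum_{n\geq0}\omega_nb^{-n},\ \sum_{n\geq1}\omega_{-n}b^{-n}\Bigr).
\]
This map is continuous.  It is injective because base-$b$ expansions that avoid
the digit $b-1$ are unique, so it is an embedding.  Since
$\sum_{n\geq1}(k-1)b^{-n}<\frac12$, both $x$ and $y+\omega_0$ lie in
$[\omega_0,\omega_0+\frac12]$.

Choose a smooth $\gamma:\R\to\R$ equal to $i$ on $[i,i+\frac12]$ for
$i=0,\dots,k-1$, so that $\gamma(x)=\gamma(y+\omega_0)=\omega_0$.  Consider the
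following vector fields on $\R^d$:
\[
 V_1=\gamma(x)\,\partial_y,
 \qquad
 V_2=-\gamma(y)\,\partial_x,
 \qquad
 V_3=(\log b)(x\,\partial_x-y\,\partial_y).
\]
Starting at $\chi(\omega)$ and following each of them in turn for unit time, we
get
\begin{align*}
 (x,y)
 &\xrightarrow{\ V_1\ }(x,\ y+\omega_0)
  \xrightarrow{\ V_2\ }(x-\omega_0,\ y+\omega_0)\\
 &\xrightarrow{\ V_3\ }\bigl(b(x-\omega_0),\ b^{-1}(y+\omega_0)\bigr)
  =\chi(\sigma\omega).
\end{align*}
All three arcs stay in the square $Q=[0,k]^2\subset P$.  Take an open ball
$B\supset Q$ and a smooth function $\theta$ supported in $B$ with $\theta=1$ on
$Q$.  The arcs are also integral curves of the fields $\theta V_i$, so
\[
 F=\exp(\theta V_3)\circ\exp(\theta V_2)\circ\exp(\theta V_1)
\]
has the required properties.
\end{proof}

The fourth flow removes all unwanted recurrence.  We regard measures on a
compact set $K\subset M$ as measures on $M$.

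\begin{proposition}
\label{prop:drift}
Let $F$ be horizontal in $B$, and let $K\subset B\cap P$ be compact, possibly
empty, with $F(K)=K$.  Let $\rho:M\to[0,\infty)$ be smooth with
$\{\rho>0\}=B\setminus K$, and set
\[
 h=\exp(\rho\,\partial_t)\circ F\in\Diff(M).
\]
Then $h=\id$ off $B$, $h=F$ on $K$, and:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\mu(B\setminus K)=0$ for every $\mu\in\Minv(h)$, and in particular $h$
has no fixed point in $B\setminus K$;
\item $\Me(h)=\{\delta_w:w\in M\setminus B\}\cup\Me(F|_K)$;
\item $K$ is isolated.
\end{enumerate}
\end{proposition}

\begin{proof}
The flow of $\rho\,\partial_t$ fixes $K$ and $M\setminus B$ pointwise, so
$h=\id$ off $B$ and $h=F$ on $K$.  Both this flow and $F$ preserve
$B\setminus K$.  On that set $F$ preserves height and the flow strictly
increases it.  Hence
\begin{equation}
\label{eq:up}
 L(h(w))>L(w)\qquad(w\in B\setminus K).
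\end{equation}

(a) The set $B\setminus K$ is invariant and $L$ is bounded on it, so
\[
 \int_{B\setminus K}(L\circ h-L)\,d\mu=0.
\]
The integrand is positive by \eqref{eq:up}, which forces $\mu(B\setminus K)=0$.

(b) By (a), an ergodic measure gives full mass to one of the invariant sets $K$
and $M\setminus B$.  On the first $h=F$.  On the second $h$ is the identity,
whose ergodic measures are the point masses.

(c) We may assume $K\neq\varnothing$.  Take an open $U\supset K$ with
$\overline U\subset B$.  The set $\Lambda=\bigcap_{n\in\Z}h^n(\overline U)$ is
compact, contains $K$, and satisfies $h(\Lambda)=\Lambda$.  If $w$ is a highest
point of $\Lambda$, then $L(h(w))\leq L(w)$, so $w\in K$ by \eqref{eq:up}.  If
$h(w)$ is a lowest point of $\Lambda$, then again $L(h(w))\leq L(w)$, so $w$ and
$h(w)$ lie in $K$.  As $L=0$ on $K$, it follows that $L=0$ on all of $\Lambda$.
Now \eqref{eq:up} gives $\Lambda\subset K$, and therefore
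$\bigcap_{n\in\Z}h^n(U)=K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $Y\subset\Sigma_k$ and $\phi$ from Theorem~\ref{thm:DS}, and take $B$, $F$
and $\chi$ from Lemma~\ref{lem:shift}.  Put $K=\chi(Y)$, choose a smooth
$\rho\geq0$ with $\{\rho>0\}=B\setminus K$, and let $h$ be the map of
Proposition~\ref{prop:drift}.  It is the identity off
$B\subset\operatorname{int}N$, and $\chi$ conjugates $\sigma|_Y$ to $h|_K$.
Thus $K$ is a minimal Cantor set without fixed points.

(i) By parts (a) and (c) of the proposition, $\Fix(h)=M\setminus B$, the closed
set $\Fix(h)\cup K$ has full measure for every $\mu\in\Minv(h)$, and $K$ is
isolated.  The conjugacy makes $\Phi=\chi_*\circ\phi$ an affine homeomorphism of
$\mathscr S$ onto $\mathcal F_K$ with $h_{\Phi(p)}(h)=\mathfrak e(p)$.  In
particular $\mathcal F_K$ is compact.  It is a face because it is the set where
the affine function $\mu\mapsto\mu(K)$ takes its maximum value $1$.

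(ii) The ergodic measures on $K$ are the extreme points of $\mathcal F_K$, that
is, the elements of $\Phi(\ex\mathscr S)$.  So part (b) of the proposition gives
the formulas for $\Me(h)$ and $\He(h)$.  The function $\mathfrak e$ attains its
maximum by upper semicontinuity, and the variational principle gives
\[
 \htop(h)=\sup\He(h)\leq\max_{\mathscr S}\mathfrak e
 =\max_{p\in\mathscr S}h_{\Phi(p)}(h)\leq\htop(h).
\]

(iii) Choose a smooth $\beta\geq0$ with $\{\beta>0\}=B$, and put
\[
 h_n=\exp\bigl((\rho+\beta/n)\,\partial_t\bigr)\circ F.
\]
Then $h_n\to h$ in $C^\infty$.  Since $\{\rho+\beta/n>0\}=B$, the proposition
applies to $h_n$ with the empty set in place of $K$.  Hence $h_n\in\Diff(M)$ is
the identity off $B$, and all its ergodic measures are point masses.  The
variational principle gives $\htop(h_n)=0$.
\end{proof}

\section{Counterexamples near the identity}
\label{sec:near}

The drift in Proposition~\ref{prop:drift} can be made as small as we please, so
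only the horizontal map has to be replaced.  Lin and Tian use the
renormalization theorem of Berger, Gourmelon and Helfter \cite{BGH} for this
purpose.  The classical splitting of a saddle loop is enough, together with the
Smale--Birkhoff theorem \cite{Smale65}, \cite[Theorem~6.5.5]{KH}: \emph{if a
smooth diffeomorphism $f$ of the plane has a hyperbolic fixed point with a
transverse homoclinic point, then some iterate $f^m$, $m\geq1$, has a compact
invariant set on which it is conjugate to $(\Sigma_2,\sigma)$.}  Since
$(\Sigma_2,\sigma^r)$ is conjugate to $(\Sigma_{2^r},\sigma)$, every subshift
then embeds in some iterate of $f$.

In this section $B\subset\R^d$ is the open ball of radius $3$ about the origin.

\begin{lemma}
\label{lem:loop}
Every $C^\infty$-open neighborhood $\mathcal U$ of $\id_M$ contains a map $F$,
horizontal in $B$ and preserving $P$, such that $F|_P$ has a hyperbolic fixed
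point with a transverse homoclinic point.
\end{lemma}

\begin{proof}
In $P$, the field $V=y\,\partial_x+(x-x^2)\,\partial_y$ has a saddle at the
origin with the homoclinic loop
\[
 \Gamma=\{(x,y):y^2=x^2-\tfrac23x^3,\ x\geq0\}\subset B.
\]
Take a smooth $\theta$ supported in $B$ and equal to $1$ near $\Gamma$, and take
$\varepsilon>0$ so small that $G=\exp(\varepsilon\theta V)\in\mathcal U$.  Let
$q=(\frac32,0)\in\Gamma$.  The points $G^n(q)$ are distinct and tend to $0$ as
$n\to\pm\infty$.  Hence some closed ball $\Delta\subset B$ centered at $q$
contains neither $0$ nor any $G^n(q)$ with $n\neq0$.  Let $W$ be the rotation
field $-y\,\partial_x+(x-\frac32)\,\partial_y$ multiplied by a smooth function
supported in $\Delta$ and equal to $1$ near $q$.  Choose $\delta\in(0,\pi)$ so
small that $F=\exp(\delta W)\circ G\in\mathcal U$.

This map is horizontal in $B$ and preserves $P$.  It agrees with $G$ near $0$
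and near $G^n(q)$ for every $n\neq-1$.  So $0$ is a hyperbolic fixed point of
$F|_P$, and for a short arc $\alpha\subset\Gamma$ around $q$, its stable
manifold contains $\alpha$ and its unstable manifold contains $G^{-1}(\alpha)$.
The unstable manifold therefore also contains
$F(G^{-1}(\alpha))=\exp(\delta W)(\alpha)$.  This is $\alpha$ rotated about $q$
through the angle $\delta$, so it meets $\alpha$ transversely at $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
Let $(\mathcal U_j)_{j\geq1}$ be a decreasing basis of open neighborhoods of
$\id_M$.  Fix $j$ and take $F\in\mathcal U_j$ from Lemma~\ref{lem:loop}.
Theorem~\ref{thm:DS}, applied to a one-point simplex, gives an infinite minimal
uniquely ergodic subshift of entropy $1/j$.  By the Smale--Birkhoff theorem, it
is conjugate to $F^m|_Z$ for some $m\geq1$ and some Cantor set $Z\subset P$.
Put
\[
 K_j=Z\cup F(Z)\cup\dots\cup F^{m-1}(Z).
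\]
On each $F^i(Z)$ the map $F^m$ is minimal and uniquely ergodic, with entropy
$1/j$.  These sets are therefore pairwise equal or disjoint, and $F$ permutes
the distinct ones cyclically.  It follows that $K_j$ is a Cantor set on which
$F$ is minimal and uniquely ergodic, with entropy $c_j=1/(jm)\in(0,1/j]$.  As
$K_j$ contains no fixed point, it lies in $B$.

Choose a smooth $\rho\geq0$ with $\{\rho>0\}=B\setminus K_j$.  After multiplying
$\rho$ by a small positive constant, we have
$h_j=\exp(\rho\,\partial_t)\circ F\in\mathcal U_j$.
Proposition~\ref{prop:drift} and the variational principle give the remaining
assertions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bennett}
C.~H. Bennett, \emph{Logical reversibility of computation}, IBM J. Res.
Develop. \textbf{17} (1973), 525--532.

\bibitem{BGH}
P.~Berger, N.~Gourmelon, and M.~Helfter, \emph{Every diffeomorphism is a total
renormalization of a close to identity map}, Invent. Math. \textbf{239} (2025).

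\bibitem{CMPP}
R.~Cardona, E.~Miranda, D.~Peralta-Salas, and F.~Presas, \emph{Constructing
Turing complete Euler flows in dimension 3}, Proc. Natl. Acad. Sci. USA
\textbf{118} (2021); arXiv:2012.12828.

\bibitem{DS}
T.~Downarowicz and J.~Serafin, \emph{Possible entropy functions}, Israel J.
Math. \textbf{135} (2003), 221--250.

\bibitem{HK}
F.~Hahn and Y.~Katznelson, \emph{On the entropy of uniquely ergodic
transformations}, Trans. Amer. Math. Soc. \textbf{126} (1967), 335--360.

\bibitem{Katok}
A.~Katok, \emph{Lyapunov exponents, entropy and periodic orbits for
diffeomorphisms}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{51} (1980),
137--173.

\bibitem{KH}
A.~Katok and B.~Hasselblatt, \emph{Introduction to the Modern Theory of
Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{Lee}
J.~M. Lee, \emph{Introduction to Smooth Manifolds}, 2nd ed., Springer, 2013.

\bibitem{LT}
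W.~Lin and X.~Tian, \emph{Realizing prescribed entropy functions by smooth
diffeomorphisms of closed manifolds of dimension at least three},
arXiv:2608.15825 (2026).

\bibitem{Moore}
C.~Moore, \emph{Generalized shifts: unpredictability and undecidability in
dynamical systems}, Nonlinearity \textbf{4} (1991), 199--230.

\bibitem{QS}
A.~Quas and T.~Soo, \emph{Ergodic universality of some topological dynamical
systems}, Trans. Amer. Math. Soc. \textbf{368} (2016), 4137--4170.

\bibitem{Schweitzer}
P.~A. Schweitzer, \emph{Counterexamples to the Seifert conjecture and opening
closed leaves of foliations}, Ann. of Math. (2) \textbf{100} (1974), 386--400.

\bibitem{Smale59}
S.~Smale, \emph{Diffeomorphisms of the 2-sphere}, Proc. Amer. Math. Soc.
\textbf{10} (1959), 621--626.

\bibitem{Smale65}
S.~Smale, \emph{Diffeomorphisms with many periodic points}, in: Differential and
Combinatorial Topology, Princeton University Press, 1965, 63--80.

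\bibitem{Sun}
P.~Sun, \emph{Ergodic measures of intermediate entropies for dynamical systems
with the approximate product property}, Adv. Math. \textbf{465} (2025).

\bibitem{Walters}
P.~Walters, \emph{An Introduction to Ergodic Theory}, Springer, 1982.

\bibitem{Wilson}
F.~W. Wilson, Jr., \emph{On the minimal sets of non-singular vector fields},
Ann. of Math. (2) \textbf{84} (1966), 529--536.

\end{thebibliography}

\end{document}
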